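# Absence of bound states below the epicyclic threshold, or: why a quantum comet leaves Jupiter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill's limit of the planar restricted three-body problem has the same Hamiltonian as an electron near a nucleus in a magnetic field and an inverted parabolic potential. A classical comet of low energy can stay near the planet forever, and wave-packet calculations have suggested that the quantum system has bound states as well. We prove that it has none below the zero-point energy $\hbar\Omega/2>0$ of the epicyclic motion. The spectrum there is purely absolutely continuous, so every state of negative energy escapes. This holds for all values of $\hbar$ and of the coupling, and for any finite set of centres. For a compactly supported impurity there are no bound states at any energy.

## 1. Introduction: permanent and transient capture

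In the frame rotating with Jupiter, the Coriolis force acts on a comet like a magnetic field, and the solar tide acts like an inverted parabola. Kramer [1] used this correspondence to study a quantum version of Hill's problem [2]. For unit mass, and up to a gauge transformation, the Hamiltonian is

$$H=H_0+V=\tfrac12(p_x+By)^2+\tfrac12p_y^2-\tfrac12\omega^2y^2+V(x,y).\tag{1}$$

We take $0<\omega<B$ and write $\Omega=\sqrt{B^2-\omega^2}$ for the epicyclic frequency. Hill's problem has $B=2$, $\omega^2=3$ and $V=-\kappa/r$. The numerical results of [1] were described as bound states next to a continuum, with tunnelling as an additional way out. They do not decide whether any state is bound permanently.

Any eigenvalue of (1) is embedded in the continuum. The classical method for excluding such eigenvalues [3] has been extended to decaying magnetic fields [4] and to rotationally symmetric repulsive potentials [5], but neither case includes (1).

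The closest studied model has a linear potential in place of the parabola. For that model Dimassi and Petkov conjectured the absence of eigenvalues [6], and this was proved for impurities in a narrow strip [7]. Duong and Quyet recently proved the conjecture in three dimensions, using the motion along the field [8]. In the plane they disproved it: a smooth compactly supported impurity can carry an eigenfunction with Gaussian decay [9]. An open escape route therefore does not by itself imply escape. We know of no previous theorem on this question for (1).

Here we consider real potentials that are bounded except for finitely many singularities $O(|\mathbf r-\mathbf r_j|^{-1})$. Outside a disc we require a convergent multipole expansion,

$$V=r^{-1}\mathcal F\big((x+iy)^{-1},(x-iy)^{-1}\big),\qquad \mathcal F\text{ holomorphic near }(0,0),\quad \mathcal F(0,0)=-\kappa .\tag{2}$$

This covers point charges of either sign and extended planets of any shape. We denote the $L^2$ Sobolev spaces by $W^s$.

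**Theorem.** *Let $\hbar>0$ and $0<\omega<B$. Then $H$ is self-adjoint on $\{\psi\in L^2\cap W^1_{\rm loc}:H\psi\in L^2\}$. Its spectrum is $\mathbb R$ and has no singular continuous part. Moreover:*

*(a) $H$ has no eigenvalue below $\hbar\Omega/2$.*

*(b) If $V$ has compact support, $H$ has no eigenvalue at all.*

*(c) For every $\psi$ in the spectral subspace of $(-\infty,\hbar\Omega/2)$, or every $\psi\in L^2$ in case (b), and every $R$,*

$$\lim_{t\to\pm\infty}\int_{r<R}|e^{-itH/\hbar}\psi|^2\,d\mathbf r=0 .$$

Sect. 2 excludes eigenfunctions. As in [3], we first show that they would decay rapidly and then that they would vanish. The second step needs a different argument here, because a magnetic field normally permits Gaussian decay. We continue the solution to complex polar angles and follow its decay rate there. Sect. 3 treats the continuous spectrum and returns to the comet.

## 2. Electrons in a magnetic field on a parabolic ridge

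### 2.1. Hamiltonian and drift channels

Rescaling lengths and energies gives $\hbar=\Omega=1$ and preserves the class of potentials. Put

$$\beta=\frac B2,\qquad \epsilon=\frac{\omega^2}{2B},\qquad b=\beta-\epsilon=\frac1{2B}.$$

After multiplying wave functions by $e^{ibxy}$ we have

$$H_0=\tfrac12\mathbf p^2+\tfrac12b^2r^2-\beta(xp_y-yp_x)+\epsilon(yp_x+xp_y).\tag{3}$$

In this gauge only the last term breaks rotational symmetry.

The guiding centre separates from the epicycle in the usual way (see [10]). The operators

$$Q=p_y+bx,\quad P=Bp_x-\tfrac12y,\qquad Y=Bp_x+\tfrac12y,\quad \Pi=p_y-bx$$

form two commuting canonical pairs. Their number operators are $J=\frac12(Q^2+P^2-1)$ and $N=\frac12(Y^2+\Pi^2-1)$, and

$$H_0=N+\tfrac12-\gamma P^2,\qquad \gamma=\frac{\omega^2}{2B^2}<\frac12 .\tag{4}$$

Thus $H_0$ is essentially self-adjoint on Schwartz functions, and hence on $C_c^\infty$. The drift has negative effective mass, so the channel $N=n$ is open when $E<n+\frac12$.

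In the elliptic coordinates $(x,y)=(B\varrho\cos\vartheta,\varrho\sin\vartheta)$ we find

$$M:=J-N=-i\partial_\vartheta,\qquad 2N+1=-\varrho^{-1}\partial_\varrho\varrho\,\partial_\varrho+(M/\varrho-\varrho/2)^2 .\tag{5}$$

Since $P^2\le2J+1$ and $N+J+1\ge\varrho^2/4$, we also have

$$H_0+(\tfrac12+\gamma)M\ \ge\ (\tfrac12-\gamma)(N+J+1)\ \ge\ \tfrac12b^2\varrho^2 .\tag{6}$$

An *exterior solution* is a solution of $(H_0+V-E)\psi=0$, with $E$ real, outside a disc beyond which (2) holds. It is real analytic by ellipticity.

### 2.2. Square integrable solutions have Gaussian decay

**Proposition 1.** *Let $\psi$ be a square integrable exterior solution. If $E<\frac12$, then $\psi=O(e^{-\delta_0r^2})$ for some $\delta_0>0$. If $V$ has compact support, the same bound holds at every $E$ for $\pi_E(P)\psi$, where*

$$\pi_E(P)=\prod_{0\le n\le E-1/2}\big(n+\tfrac12-E-\gamma P^2\big).$$

The proof uses weights that depend on $M$. Weights diagonal in angular momentum also appear in [8].

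*Proof.* Suppose first that $E<\frac12$. Let $u=\chi(\varrho)\psi$, where $\chi$ is smooth, vanishes below a large $\varrho_0$, and equals one above $2\varrho_0$. Then

$$(H_0+V-E)u=f_0:=[H_0,\chi]\psi .$$

A subscript $m$ on a function denotes its component with $M=m$. The source $f_0$ has compact support and is analytic in $\vartheta$, uniformly in $\varrho$. Hence $\|(f_0)_m\|\le Ce^{-\sigma|m|}$ for some $\sigma>0$.

*Step 1: a first bound.* Testing the equation against cutoffs of $r^{-2}u$ gives $r^{-1}\nabla u\in L^2$. Therefore both $F=f_0-Vu$ and $QF$ belong to $L^2$. When $N$ and $P$ are diagonal, (4) gives

$$\gamma(k_n^2-P^2)\,u(n,P)=F(n,P),\qquad \gamma k_n^2=n+\tfrac12-E>0 .$$

The function $F(n,\cdot)\in W^1(\mathbb R)$ is continuous, and it vanishes at $\pm k_n$ because $u\in L^2$. As in [11], Hardy's inequality yields

$$\|(P\pm k_n)u(n,\cdot)\|\le2\gamma^{-1}\|\partial_PF(n,\cdot)\| .$$

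Summing the squares over $n$, we obtain

$$\sum_m a_m^2<\infty,\qquad a_m^2:=\|(N+1)^{1/2}u_m\|^2+\|(Pu)_m\|^2 .\tag{7}$$

*Step 2: the Coulomb tail.* Write $m_+=\max(m,0)$ and $\mu_m=1+m_+$, and define

$$U(m)=-\frac{\kappa}{B\sqrt{2(m_++m_0)}} .$$

Choose $m_0\ge1$ so large that $|U|\le\frac12(\frac12-E)$. We claim that $f=(H_0+U(M)-E)u$ satisfies

$$\|f_m\|\le Ce^{-\sigma|m|}+C\sum_{m'}e^{-\sigma|m-m'|}\mu_{m'}^{-1}a_{m'} .\tag{8}$$

Since $r^2=\varrho^2(B^2-\omega^2\sin^2\vartheta)$, Eq. (2) gives

$$V=-\frac{\kappa}{B\varrho}+yV_1+V_2 .$$

After decreasing $\sigma$, both $V_1$ and $V_2$ are holomorphic and $O(\varrho^{-2})$ for $|{\rm Im}\,\vartheta|\le\sigma$. Their $l$th Fourier coefficients are thus $O(e^{-\sigma|l|}\varrho^{-2})$. It suffices to show

$$\Big\|\Big(\frac{\kappa}{B\varrho}+U(m)\Big)u_m\Big\|+\|\varrho^{-2}u_m\|+\|\varrho^{-2}(yu)_m\|\le \frac C{\mu_m}(a_{m-1}+a_m+a_{m+1}).$$

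This is immediate for $m<4$, so let $m\ge4$. By (5), $\|(m/\varrho-\varrho/2)u_m\|\le\sqrt2\,a_m$. The first term is controlled by this bound and

$$|\varrho^{-1}-(2m)^{-1/2}|\le m^{-1}|m/\varrho-\varrho/2| .$$

For the other two terms we split at $\varrho^2=m$. On $\varrho^2\le m$ we use $|y|\le\varrho$ and $\varrho^{-1}\le Cm^{-1}|m'/\varrho-\varrho/2|$ for $|m'-m|\le1$. On $\varrho^2>m$ we use $\varrho^{-2}<1/m$ and $y=Y-P$. This proves (8).

Now set

$$\nu=\big[(N+\tfrac12-E+U(M))/\gamma\big]^{1/2},\qquad u^\pm=(P\pm\nu)u .$$

Then $\nu^2$ is comparable to $N+1$, so $\|u_m^+\|^2+\|u_m^-\|^2$ is comparable to $a_m^2$. Moreover

$$(P\mp\nu)u^\pm=f^\pm:=-f/\gamma\pm[P,\nu]u .\tag{9}$$

Fix a channel $n$ and expand in eigenstates $J=j$, so that $m=j-n$. With suitable phases, $\sqrt2(Pu)_j=\sqrt j\,u_{j-1}+\sqrt{j+1}\,u_{j+1}$. Since $j+1\le(n+1)\mu_m$,

$$\sqrt{j+1}\,|\nu_{j+1}-\nu_j|\le C\mu_m^{-1}.\tag{10}$$

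Consequently $f^\pm$ also satisfy (8).

*Step 3: exponential decay in $m$.* For small $\delta>0$ and $K\ge1/\delta$, define a bounded weight on $\mathbb Z$ by

$$w_0=1,\qquad w_{m+1}=(1+g_m)w_m,\qquad g_m=\frac{\delta K^2}{(K+m_+)^2}.$$

The constants below do not depend on $K$ or $n$. In the channel $n$ put $t_j=w_mu^\pm_j$, $X_j=\sqrt j\,t_{j-1}$ and $Z_j=\sqrt{j+1}\,t_{j+1}$. Equation (9) becomes

$$(1+g_{m-1})X_j+(1+g_m)^{-1}Z_j\mp\sqrt2\,\nu_jt_j=\sqrt2\,w_mf_j^\pm .\tag{11}$$

Write the first two terms as $e_j(X_j+Z_j)+d_j(X_j-Z_j)$. With $\ell_m=(K+m_+)^{-1/2}$ we have

$$e_j\ge1,\qquad d_j\ge g_m/2,\qquad |e_{j+1}-e_{j-1}|\le C\delta\ell_m^2 .$$

Multiply (11) by $\overline{X_j-Z_j}$, take real parts, and sum over $j$. The left side gives

$$\sum d_j|X_j-Z_j|^2+\sum\big[(j+1)e_{j+1}-je_{j-1}\big]|t_j|^2\mp\sqrt2\sum\sqrt{j+1}\,(\nu_{j+1}-\nu_j)\,{\rm Re}\,(t_j\bar t_{j+1}).$$

The boundary terms of the partial sums are $O(j|t_j|^2+j|t_{j+1}|^2)$. They vanish along a subsequence, because $\sum|t_j|^2<\infty$ by (7). The right side is at most

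$$\sum\big(g_m^{-1}|w_mf_j^\pm|^2+\tfrac12g_m|X_j-Z_j|^2\big).$$

Using (10) and $j\ell_m^2\le1+n\ell_m^2$, we obtain

$$\|t\|^2\le\|g^{-1/2}wf^\pm\|^2+C\delta\big(\|t\|^2+n\|\ell t\|^2\big)+C\|\mu^{-1/2}t\|^2 .\tag{12}$$

To bound $n\|\ell t\|^2$, multiply (11) by $\ell_m$ and take norms. Since $\nu_j\ge\sqrt{n/\gamma}-C$ and $\ell_{m\pm1}\le(1+\delta)\ell_m$,

$$\big(\sqrt{2/\gamma}-2(1+\delta)^2\big)\sqrt n\,\|\ell t\|\le C\big(\|t\|+\|wf^\pm\|\big).$$

Because $\gamma<\frac12$, the coefficient on the left stays positive as $\delta\to0$. The middle term of (12) can therefore be absorbed for small $\delta$. Fix such a $\delta$ with $(1+\delta)^2<e^{\sigma/2}$.

We now sum over $n$ and both signs. Neighbouring values of $g_m^{-1/2}w_m$ differ by a factor of at most $(1+\delta)^2$, so Young's inequality applies to (8). The result is

$$\sum_mw_m^2a_m^2\le C+C\sum_m\big(g_m^{-1}\mu_m^{-2}+\mu_m^{-1}\big)w_m^2a_m^2 .$$

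Here $g_m^{-1}\mu_m^{-2}\le\delta^{-1}(\mu_m^{-1}+K^{-1})^2$. For large $K$, the terms with $m$ above a fixed value are absorbed on the left. The remaining terms are bounded uniformly in $K$ by (7). Letting $K\to\infty$ gives

$$\sum_{m\ge0}(1+\delta)^{2m}\|u_m\|^2<\infty.\tag{13}$$

*Step 4: decay in space.* Let $\zeta(\varrho)$ be Lipschitz with compact support and $0\le\zeta\le e^{\delta'\varrho^2}$. Apply (6) to $\zeta u$, and use $|\nabla\varrho|\le1$ together with

$$\langle\zeta u,H_0\zeta u\rangle={\rm Re}\langle\zeta^2u,H_0u\rangle+\tfrac12\||\nabla\zeta|u\|^2 .$$

The operators $M$ and $\varrho$ commute, and $\zeta\le e^{4\delta'M/b^2}$ where $M>b^2\varrho^2/4$. For small $\delta'$, (13) bounds the contribution of that region to $\langle\zeta u,M\zeta u\rangle$. Hence

$$\tfrac14b^2\|\varrho\zeta u\|^2\le C\|\zeta u\|^2+\tfrac12\|\zeta'u\|^2+C .$$

Approximate $\zeta=\exp(\delta'\min(\varrho,\Lambda)^2)$ by cutoffs, take $2\delta'^2<b^2/8$, and let $\Lambda\to\infty$. This gives $e^{\delta'\varrho^2}u\in L^2$. Interior elliptic estimates give the pointwise bound.

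*Compactly supported $V$.* In this case $(H_0-E)\pi_E(P)u=\pi_E(P)f_0$, and any polynomial in $P$ applied to $f_0$ has exponentially decaying $M$-components. In each of the finitely many channels with $n+\frac12\le E$, the function $\pi_E(P)u$ equals such a polynomial applied to $f_0$.

In the other channels, $f_0$ vanishes at $P=\pm k_n$ as in Step 1, and so does $\pi_E(P)f_0$. Steps 1 and 3 then apply to $\pi_E(P)u$ in these channels, with $U=0$ and $f=\pi_E(P)f_0$. Thus $\pi_E(P)u$ belongs to $L^2$ and satisfies (13). Step 4 completes the proof. ∎

### 2.3. The decay rate at complex angles

Let $(r,\theta)$ be ordinary polar coordinates, and put $\psi_\lambda(r,\theta)=\psi(r,\theta-i\lambda)$ for real $\lambda$. We have

$$yp_x+xp_y=-i(\sin2\theta\;r\partial_r+\cos2\theta\;\partial_\theta).$$

Wherever it is defined, $\psi_\lambda$ therefore solves $(H_\lambda+V_\lambda-E)\psi_\lambda=0$. Here $V_\lambda$ is the continued potential, and $H_\lambda$ is the quantization of

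$$\mathcal H_\lambda(\mathbf r,\xi)=\tfrac12\xi^2+\tfrac12b^2r^2+(c+\beta)y\xi_1+(c-\beta)x\xi_2+is(y\xi_2-x\xi_1),\tag{14}$$

$$c=\epsilon\cosh2\lambda,\qquad s=\epsilon\sinh2\lambda .$$

**Lemma 2.** *Let $\psi$ be a bounded exterior solution and let $\Lambda>0$. For large $r$, the function $\psi(r,\cdot)$ extends holomorphically to $|{\rm Im}\,\theta|\le\Lambda$, with $|\psi|\le e^{C_\Lambda r^2}$.*

*Proof.* Suppose that $|\lambda|\le\Lambda$ and that $\psi_\lambda$ is defined and bounded by $e^{Cr^2}$ for large $r$. On $\frac12<r<2$, the function $\phi_h(\mathbf r)=\psi_\lambda(h^{-1/2}\mathbf r)$ solves an equation

$$-\tfrac12h^2\nabla^2\phi_h+h\,\mathbf a\cdot\nabla\phi_h+a_0\phi_h=0 .$$

By (2) and (14), the coefficients are holomorphic and bounded in a fixed complex neighbourhood, uniformly in $\lambda$ and small $h$.

We remove $h$ by adding variables, a device familiar from nodal set estimates [12]. The function $\Psi=\phi_he^{(t_1+it_2)/h}$ satisfies

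$$\big[-\tfrac12\nabla^2+\mathbf a\cdot\nabla\partial_{t_1}+a_0\partial_{t_1}^2-C_1(\partial_{t_1}^2+\partial_{t_2}^2)\big]\Psi=0 .$$

For large $C_1$ this equation is uniformly strongly elliptic. By the interior analytic estimates [13], its solutions extend to a smaller complex neighbourhood, where they are bounded by a constant times their real supremum. The neighbourhood and the constant depend only on the ellipticity and the coefficient bounds.

Applying this on $|t_1|,|t_2|<1$ costs a factor $Ce^{1/h}$. We can therefore change $\lambda$ by a fixed amount and keep a bound of the form $e^{C'r^2}$. Finitely many steps reach $\pm\Lambda$. ∎

Define the growth indicator and the decay rate by

$$\Phi_\lambda(\theta_0)=\limsup_{(r,\theta)\to(\infty,\theta_0)}\frac{2}{r^2}\log|\psi_\lambda(r,\theta)|,\qquad T(\lambda)=-\max_\theta\Phi_\lambda(\theta).$$

The function $\Phi_\lambda$ is upper semicontinuous, and $T>-\infty$ by Lemma 2. Hadamard's three-circle theorem shows that $\log\max_\theta|\psi_\lambda(r,\theta)|$ is convex in $\lambda$. Hence $T$ is concave on $\mathbb R$. It is either finite and continuous, or identically $+\infty$.

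For a real weight $\varphi(\mathbf r)$ and real $\xi$, write

$$\mathcal H_\lambda(\mathbf r,\xi+i\nabla\varphi)=S+iA$$

with $S$ and $A$ real. The derivative of $A$ along the Hamiltonian flow of $S$ is

$$\dot A={\rm Im}\big(\overline{\partial_\xi\mathcal H_\lambda}\cdot\partial_{\mathbf r}\mathcal H_\lambda\big)+\overline{\partial_\xi\mathcal H_\lambda}\cdot\varphi''\,\partial_\xi\mathcal H_\lambda .\tag{15}$$

**Lemma 3.** *Let $q$ be smooth, with $\Phi_\lambda+q\le0$ near $\theta_0$ and equality at $\theta_0$. Put $\varphi=\frac12r^2q(\theta)$. Then above $\mathbf r_0=(\cos\theta_0,\sin\theta_0)$ there is a real $\xi$ with $S=A=0$ and $\dot A\le0$.*

*Proof.* We use Hörmander's Carleman estimate [14, 15]. Suppose that $\dot A>0$ at every common zero of $S$ and $A$ above $\mathbf r_0$. For small $\eta>0$, this remains true on a small disc around $\mathbf r_0$ for the weight $\tilde\varphi=\varphi-\eta|\mathbf r-\mathbf r_0|^2$. On that disc, for large $\Gamma$,

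$$\Gamma(S^2+A^2)+\dot A\ge c_1(1+|\xi|)^4,\qquad c_1>0.$$

Write $e^{\tilde\varphi/h}\mathcal H_\lambda(\mathbf r,-ih\nabla)e^{-\tilde\varphi/h}=\hat S+i\hat A$ with symmetric $\hat S$ and $\hat A$. For small $h$ and $\phi$ supported in the disc, Gårding's inequality gives

$$\|(\hat S+i\hat A)\phi\|^2=\|\hat S\phi\|^2+\|\hat A\phi\|^2+\langle\phi,i[\hat S,\hat A]\phi\rangle\ge c_2h\|\phi\|^2 .\tag{16}$$

Adding the term $h(V_\lambda-E)=O(h)$ only changes the constant.

Take $\phi=e^{\tilde\varphi/h}\chi\phi_h$, with $\phi_h$ as in Lemma 2 and $\chi=1$ near $\mathbf r_0$. The hypothesis and interior estimates give $e^{\varphi/h}(|\phi_h|+|h\nabla\phi_h|)\le e^{o(1)/h}$ on the support of $\chi$. On the support of $\nabla\chi$, the difference $\varphi-\tilde\varphi$ has a positive lower bound. Thus $\|\phi\|\le e^{-c_3/h}$ for all small $h$. Interior estimates now give $\Phi_\lambda(\theta_0)+q(\theta_0)<0$, a contradiction. ∎

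### 2.4. Classical equations of motion for a Gaussian weight

Take $\varphi=\frac12\tau r^2$. Introduce the velocities $v_1=\xi_1+(c+\beta)y$ and $v_2=\xi_2+(c-\beta)x$, and put

$$\alpha_1=(s-\tau)^2-2\beta(c-\epsilon),\qquad \alpha_2=(s+\tau)^2+2\beta(c+\epsilon).$$

Using $s^2=c^2-\epsilon^2$ in (14), we find

$$2S=v_1^2+v_2^2-\alpha_1x^2-\alpha_2y^2,\qquad A=(\tau-s)xv_1+(\tau+s)yv_2+2\beta s\,xy .$$

The flow of $S$ is

$$\dot x=v_1,\qquad \dot y=v_2,\qquad \dot v_1=\alpha_1x+2\beta v_2,\qquad \dot v_2=\alpha_2y-2\beta v_1 .$$

It follows that

$$\begin{aligned}\dot A={}&\tau\big[(v_1-\beta y)^2+(v_2+\beta x)^2+(\alpha_1-\beta^2)x^2+(\alpha_2-\beta^2)y^2\big]\\&+s\big[v_2^2-\alpha_1x^2+\alpha_2y^2-v_1^2\big].\end{aligned}\tag{17}$$

On $S=0$ the second line equals $2sD$, where $D=v_2^2-\alpha_1x^2=\alpha_2y^2-v_1^2$. We need its sign in two cases. In both we assume $\lambda>0$, $r=1$ and $S=A=0$.

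*The case $\tau=0$.* The condition $A=0$ means $\xi=-k(y,x)$ for a real $k$. Then $S=0$ reads

$$k^2-2k(c-\beta)+b^2=4\beta ky^2 .$$

Since $c-\beta>-b$, the left side is positive for $k\le0$. Hence $k>0$. The quantity $D$ equals $x^2$ times the left side, so

$$\dot A=8\beta s\,k\,x^2y^2\ge0,\quad\text{with equality only if }xy=0 .\tag{18}$$

*The case $\tau>0$, $\alpha_1>\beta^2$.* The condition $A=0$ reads $(s+\tau)yv_2=x[(s-\tau)v_1-2\beta sy]$. Square it and insert both expressions for $D$. This gives the identity

$$\big[\alpha_1x^2+(s+\tau)^2y^2\big]D=2\beta x^2\big[(s-\tau)\sqrt{c+\epsilon}\;y-\sqrt{c-\epsilon}\;v_1\big]^2 .$$

Thus $D\ge0$, and (17) yields

$$\dot A>0\qquad\text{if }\tau>0\text{ and }\alpha_1>\beta^2 .\tag{19}$$

### 2.5. No solution has Gaussian decay

**Proposition 4.** *At any real energy, an exterior solution that is $O(e^{-\delta_0r^2})$ for some $\delta_0>0$ vanishes identically.*

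*Proof.* We have $T(0)>0$. In Steps 1 and 2 we suppose that $T$ is finite and derive a contradiction.

*Step 1: $T$ has no positive zero.* Otherwise let $\lambda_*>0$ be its first positive zero. At $\lambda=\lambda_*$ and $\tau=0$ we have $\alpha_1=(c-\epsilon)(c+\epsilon-2\beta)$.

Suppose first that this number is not zero. By Lemma 3 with $q=0$ and by (18), $\Phi_{\lambda_*}$ can attain its maximum $0$ only at multiples of $\pi/2$. Let $\theta_0$ be such a maximum, and consider a real zero of $\mathcal H_{\lambda_*}$ above it.

At this zero, $A=0$ says that the velocity $\partial_\xi S=(v_1,v_2)$ is tangent to the unit circle. Its squared length is $\alpha_1$ or $\alpha_2$, so it does not vanish. The vector $\partial_\xi A=s(-x,y)$ is radial and nonzero. Thus $\xi\mapsto(S,A)$ is locally invertible there.

We now perturb the weight, as in Hopf's maximum principle. For $\eta>0$ let $\theta_\eta$ maximize

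$$\Phi_{\lambda_*}(\theta)+\eta(\theta-\theta_0)^2\quad\text{on }|\theta-\theta_0|\le1,$$

and call the maximum $\Gamma_\eta$. Then $0\le\Gamma_\eta\le\eta(\theta_\eta-\theta_0)^2$ and $\Phi_{\lambda_*}(\theta_\eta)\ge-\eta$. Upper semicontinuity gives $\theta_\eta\to\theta_0$ as $\eta\to0$.

Apply Lemma 3 at $\theta_\eta$ with $q=\eta(\theta-\theta_0)^2-\Gamma_\eta$. At the corresponding point $\mathbf r_\eta$ of the unit circle, with unit tangent $\mathbf e_\theta$,

$$\nabla\varphi=o(\eta),\qquad \varphi''=\eta\,\mathbf e_\theta\otimes\mathbf e_\theta+o(\eta).$$

The lemma supplies a real $\xi_\eta$ with $\dot A\le0$ and $\mathcal H_{\lambda_*}(\mathbf r_\eta,\xi_\eta)=o(\eta)$. Along a subsequence, $\xi_\eta$ converges to a real zero above $\theta_0$. Local invertibility then gives an exact real zero of $\mathcal H_{\lambda_*}(\mathbf r_\eta,\cdot)$ within distance $o(\eta)$ of $\xi_\eta$.

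By (18), the first term of (15) is therefore at least $-o(\eta)$. The second is at least a positive multiple of $\eta$, because the tangential velocity does not vanish. So $\dot A>0$ for small $\eta$, a contradiction.

Suppose next that $c+\epsilon=2\beta$ at $\lambda_*$. Take $\lambda$ slightly below $\lambda_*$ and put $\tau=T(\lambda)$, which is small and positive. Then $\alpha_2>\beta^2$ and

$$\alpha_1=(c-\epsilon)(c+\epsilon-2\beta)-2s\tau+\tau^2\le-s\tau .$$

On $S=0$, Eq. (17) becomes

$$\dot A=\tau\big[(v_1-\beta y)^2+(\alpha_2-\beta^2)y^2\big]+(2s+\tau)v_2^2+2\beta\tau xv_2+(2s-\tau)|\alpha_1|x^2 .$$

This form is positive definite, since $\beta^2\tau^2<(4s^2-\tau^2)s\tau$ for small $\tau$. That contradicts Lemma 3 with $q=\tau$.

*Step 2: $T$ cannot be finite.* By Step 1, $T>0$ on $[0,\infty)$. Concavity gives $T(\lambda)=O(\lambda)$, whereas $s$ and $c$ are asymptotic to $\frac12\epsilon e^{2\lambda}$. For large $\lambda$ and $\tau=T(\lambda)$ we thus have $\alpha_1>\beta^2$. Now (19) contradicts Lemma 3 with $q=\tau$.

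*Step 3: the solution vanishes.* We have shown that $T\equiv+\infty$. Hence $\psi$ and its derivatives decay faster than every Gaussian. Let $\phi=\chi(r)\psi$, where $\chi$ vanishes on a large disc and equals one for $r\ge R_1$.

For $\lambda=0$ we have $s=0$ and $\alpha_1,\alpha_2\ge\tau^2$. The symbols $S$ and $A$ are quadratic, so with $h=1$ the commutator $i[\hat S,\hat A]$ is exactly the Weyl quantization of (17). The identity in (16) gives

$$\tau(\tau^2-\beta^2)\|re^{\tau r^2/2}\phi\|^2\le\|e^{\tau r^2/2}H_0\phi\|^2\le C\|e^{\tau r^2/2}\phi\|^2+Ce^{\tau R_1^2}.$$

Letting $\tau\to\infty$ shows that $\psi=0$ for $r>R_1$. By analyticity, $\psi$ vanishes identically. ∎

**Corollary 5.** *A square integrable exterior solution vanishes if $E<\frac12$. If $V$ has compact support, it vanishes at every real energy.*

*Proof.* The first claim follows from Propositions 1 and 4. For the second, they show that the exterior solution $\pi_E(P)\psi$ vanishes. On each line with constant large $|y|$, this is an ordinary differential equation in $x$ with constant coefficients. It has no nonzero solution in $L^2(\mathbb R)$. Thus $\psi=0$ for large $|y|$, and analyticity completes the proof. ∎

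## 3. Comets near Jupiter: Hill's problem

### 3.1. The Hamiltonian with Coulomb centres

In the plane $1/r$ is not locally square integrable, and $H_0$ is not bounded below, so the definition of $H$ needs an argument. Write $V=V_l+V_s$, where $V_s$ has compact support and

$$|\partial^\alpha V_l|\le C_\alpha(1+r)^{-1-|\alpha|}.$$

Put $H_l=H_0+V_l$ and $R_l=(H_l-z)^{-1}$. Let $\zeta\in C_c^\infty$ be real and equal to one on the support of $V_s$. The planar Kato inequality $r^{-1}\le C|\mathbf p|$ [16] shows that $V_s:W^{1/2}\to W^{-1/2}$ is bounded.

For $z=it$ with $|t|\ge1$, local ellipticity bounds $\zeta R_l:L^2\to W^2$ uniformly. By duality and interpolation, $\zeta R_l\zeta:W^{-1}\to W^1$ is uniformly bounded. Since $\|R_l\|\le1/|t|$, its norm from $W^{-1/2}$ to $W^{1/2}$ is $O(|t|^{-1/2})$.

For large $|t|$, the equation $(H-z)\psi=f$ therefore has exactly one solution in the domain stated in the Theorem, namely $\psi=R(z)f$ with

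$$R(z)=R_l-R_l\zeta\,V_s(1+\zeta R_l\zeta V_s)^{-1}\zeta R_l .\tag{20}$$

Since $R(z)^*=R(\bar z)$, the operator $H$ is self-adjoint. By local compactness and the decay of $V_l$, the difference $R(z)-(H_0-z)^{-1}$ is compact. Weyl's theorem and (4) give $\sigma(H)=\mathbb R$.

In cases (a) and (b), Corollary 5 shows that any eigenfunction vanishes outside a disc. The plane without the singular points is connected, and $V$ is locally bounded there. Unique continuation makes the eigenfunction vanish everywhere. This proves (a) and (b).

### 3.2. The continuous spectrum

We use Mourre's method [17] with the conjugate operator

$$G=-\tfrac12\big(Q\,a(P)+a(P)\,Q\big),\qquad a(P)=\frac P{1+P^2}.$$

A self-adjoint operator is of class $C^{1+0}(G)$ if its resolvent, conjugated by $e^{itG}$, has a Dini continuous norm derivative in $t$. A Mourre estimate on an interval $I$ means

$$1_I(H)\,i[H,G]\,1_I(H)\ge c_0\,1_I(H)+\text{compact},\qquad c_0>0 .$$

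We need two published facts about operators of this class. First, the set of energies near which a Mourre estimate holds is unchanged by a compact change of the resolvent [18, Theorem 7.2.9]. Second, in that set the eigenvalues are locally finite, counted with multiplicity, and there is no singular continuous spectrum [18, Corollary 7.2.11], [19, Theorem 0.1]. Neither fact requires a spectral gap.

By (4),

$$i[H_0,G]=\frac{2\gamma P^2}{1+P^2},\qquad \gamma P^2=N+\tfrac12-H_0 .$$

Hence $H_0$ satisfies a Mourre estimate away from the thresholds $n+\frac12$. It remains to check the regularity.

Conjugation by $e^{itG}$ changes $P^2$ by at most $2|t|$, so this group preserves $D(H_0)$. Using $Q=x/B+\Pi$, split $G=G_1+G_2$ with

$$G_1=-\frac{x\,a(P)+a(P)\,x}{2B},\qquad G_2=-\Pi\,a(P),\qquad [G_1,G_2]=-ia'(P)G_2 .$$

By (4), $\Pi^2(1+P^2)^{-1}$ is $H_0$-bounded. So are $G_2$, $G_2^2$ and $G_2V_l$.

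In the gauge (1) we have $P=Bp_x$, and $|\partial_x^jV_l|\le C_j(1+|x|)^{-j}$ uniformly in $y$. The pseudodifferential calculus in $x$ then shows that $[V_l,G_1]$ and $[[V_l,G_1],G_1]$ are bounded. By the Jacobi identity,

$$[[V_l,G],G]=[[V_l,G_1],G_1]+2[[V_l,G_1],G_2]+[V_l,[G_2,G_1]]+[[V_l,G_2],G_2].$$

Thus $[H_l,G]$ is $H_0$-bounded, and $[[H_l,G],G]$ is a bounded form on $D(H_0)$. It follows that $[G,R_l]=R_l[H_l,G]R_l$ and $[G,[G,R_l]]$ are bounded. Hence $H_l$, and likewise $H_0$, is of class $C^{1+0}(G)$.

For the singular part, note that $G_1\zeta$ and $G_1^2\zeta$ are bounded. The bounds above then show that $R_lG\zeta$ and $R_lG^2\zeta$ are bounded. So is

$$G^2R_l\zeta=R_lG^2\zeta+2R_l[H_l,G]R_lG\zeta+[G,[G,R_l]]\zeta .$$

Interpolating with $R_l\zeta:W^{-2}\to L^2$ gives a bounded map $R_l\zeta:W^{-1/2}\to D(|G|^{3/2})$. By (20), the operator

$$(1+|G|)^{3/2}\,(R(z)-R_l)\,(1+|G|)^{3/2}$$

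is bounded. The function $t\mapsto e^{itG}(1+|G|)^{-3/2}$ has a Hölder continuous norm derivative, so $H$ is of class $C^{1+0}(G)$.

The two cited facts now apply to $H$ away from the thresholds. The thresholds form a countable set, so $H$ has no singular continuous spectrum.

By (a) and (b), each state in (c) has an absolutely continuous spectral measure. Its evolution tends weakly to zero by the Riemann–Lebesgue lemma. Since $1_{r<R}(H-z)^{-1}$ is compact, (c) follows for such states in $D(H)$, and then for all of them by density. This completes the proof of the Theorem. ∎

### 3.3. Classical trapping and quantum escape

For $V=-\kappa/r$ with $\kappa>0$, the Lagrange points $L_1$ and $L_2$ have energy

$$E_L=-\tfrac32(\kappa\omega)^{2/3}.$$

Below $E_L$, the classically allowed region has a bounded component around the planet, which a comet can never leave. The Theorem shows that no quantum state of these energies remains there.

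For the parameters of [1], namely $B=2$, $\omega^2=3$, $\kappa=10^{-3}$ and $\hbar=1/5000$, we have $E_L\approx-0.0216$ and $\hbar\Omega/2=10^{-4}$. The Theorem therefore covers the whole classically confined range and the transition region around $E_L$ examined there. The localized states in this range can only be metastable.

The shape of the tidal potential matters. For $\omega=0$ and $V=0$, the Landau levels are eigenvalues. One can also keep $\omega>0$ and add $-\frac12\omega_x^2x^2$ to $H_0$, with any $0<\omega_x<B-\omega$. The normal frequencies $\nu$ then solve

$$(\nu^2+\omega_x^2)(\nu^2+\omega^2)=B^2\nu^2,$$

which has two distinct positive roots $\nu^2$. The quadratic Hamiltonian splits into two oscillators and has a complete set of eigenfunctions with Gaussian decay. Hill's problem thus lies on the boundary of a region in which Proposition 4 fails.

## 4. Conclusion

In the planar quantum Hill problem, capture is transient at every energy below $\hbar\Omega/2$, however small $\hbar$ and however strong the attraction. For compactly supported impurities the same holds at all energies. This distinguishes the parabolic ridge from a uniform electric field, where such impurities can bind [9].

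Two questions remain open. The proof gives no bound on the lifetimes. For a Coulomb tail it also does not exclude eigenvalues at or above $\hbar\Omega/2$, where closed channels allow slower decay. In that range we have shown only that eigenvalues are locally finite away from the thresholds $\hbar\Omega(n+\frac12)$, and that no eigenfunction has Gaussian decay.
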